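# Shear-free hyperboloidal initial data by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allen, Isenberg, Lee and Stavrov Allen parametrized and constructed the constant-mean-curvature shear-free hyperboloidal solutions of the Einstein–Maxwell–fluid constraint equations, in Hölder, smooth and polyhomogeneous classes. Their proof rests on the Fredholm theory of uniformly degenerate elliptic operators. We prove the same theorems using the maximum principle and elliptic theory on compact domains. The main step is to treat the divergence of a vector field as an independent unknown. This makes the vector Laplacian triangular up to a compact error.

## 1. Introduction

Hyperboloidal initial data were constructed by Andersson, Chruściel and Friedrich [7] and by Andersson and Chruściel [6]. The shear-free condition is necessary for the development of such data to have a regular conformal boundary [5]. Allen, Isenberg, Lee and Stavrov Allen built this condition into the conformal method. Their main results [1, Theorems 8.1 and 8.2] are Theorems A and B below.

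The proof in [1] is the only one I know of. It uses:

- a Fredholm theorem for weakly asymptotically hyperbolic metrics [2], which adapts Lee's parametrix construction [13], together with Andersson's $L^2$ estimate at infinity [4];
- the solution of the Lichnerowicz equation, a conformal normalization lemma and a polyhomogeneity theorem, all from [2];
- a separate series of continuity estimates, ending in a contraction argument.

The treatments of the vector Laplacian in [9, 10] and the later Sobolev theory [3] also rest on the method of [13].

**What is new.** The theorems are those of [1], at full strength. The contribution is a proof that needs none of the ingredients just listed. There are two main simplifications.

1. Identity (7) reduces the vector Laplacian to the operators $-\Delta+2$ and $-\Delta+3$, and both are inverted with the barrier $\rho^\delta$. No parametrix, Green kernel estimate or $L^2$ estimate at infinity is needed.
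2. A single solution of $-\Delta w=\rho$ gives global positive barriers $e^{-tw}$ and $1+tw$ for the Lichnerowicz equation, with no preliminary conformal change.

Continuity then follows from the implicit function theorem, and polyhomogeneity from an ordinary differential equation. We invert the vector Laplacian only at the weights that the theorems require; the parametrix method gives a larger range.

**Borrowed ideas.** The tensor $\mathcal H$ and the form of the data are from [1, 2]. The barrier argument in Lemma 1 is that of Graham and Lee [12]. Taking the divergence is a classical device for the Lamé equations of elasticity. The third-derivative identity for conformal Killing fields is used as in [8, 1]. On closed manifolds, barriers built from linear equations and the implicit function argument appear in [14]. Removing the first-order term of the scalar curvature follows [7, 2], and the smoothing we use for it is Whitney's. Section 6 follows the usual scheme for boundary expansions [6, 15]. All these steps are proved below.

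**Standard tools.** We use the maximum principle, interior $C^{1,\alpha}$ and Schauder estimates, and the solvability of the Dirichlet problem for $-\Delta+V$, $V\ge0$, on compact smooth domains [11]. The estimates and the solvability also hold on vector fields, where $\Delta=\operatorname{tr}\nabla^2$ has scalar principal part. We also use sub- and supersolutions on compact domains [16], the implicit function theorem, and the Fredholm alternative: an injective compact perturbation of an isomorphism is an isomorphism.

## 2. The theorems

### Function spaces

Let $\bar M$ be a compact, connected, oriented smooth 3-manifold with interior $M$ and nonempty boundary $\partial M$. Fix a smooth defining function $\rho$, a number $\alpha\in(0,1)$, and a finite atlas whose boundary charts $(x^1,x^2,\rho)$ come from a collar. We write $\partial$ for any coordinate derivative. A *Whitney ball* is a coordinate ball with centre $p\in M$ and radius $\epsilon_0\rho(p)$, where $\epsilon_0$ is small and fixed.

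A function $f$ belongs to $\Lambda^k_\delta$ if $\rho^{-\delta}f$ has uniformly bounded $C^{k,\alpha}$ norm on the Whitney balls, rescaled to unit size. A tensor field belongs to $\Lambda^k_\delta$ if its components in the frame $\rho\partial_i$ do. Put $\Lambda^\infty_\delta=\bigcap_k\Lambda^k_\delta$.

For $m\le k$, a tensor field belongs to $\mathscr C^{k;m}$ if its components $f$ in the frame $\partial_i$ satisfy $\partial^jf\in\Lambda^{k-j}_0$ for $0\le j\le m$. In [1] these spaces are called $C^{k,\alpha}_\delta(M)$ and $\mathscr C^{k,\alpha;m}(M)$.

Weights add under multiplication. The spaces $\mathscr C^{k;m}$ of functions are Banach algebras and are stable under composition with smooth functions. The following facts about functions follow from the definitions and the Arzelà–Ascoli theorem.

- **(E1)** For $k\ge1$, $f\in\Lambda^k_\delta$ if and only if $f=O(\rho^\delta)$ and $\partial f\in\Lambda^{k-1}_{\delta-1}$. Hence $\Lambda^k_2$ and $\rho\,\mathscr C^{k;1}$ embed in $\mathscr C^{k;2}$ for $k\geq2$.
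- **(E2)** Functions in $\mathscr C^{k;1}$ are Lipschitz on $\bar M$. Those vanishing on $\partial M$ form the space $\Lambda^k_1$, with an equivalent norm.
- **(E3)** The inclusion $\Lambda^k_\delta\subset\Lambda^{k-2}_{\delta-1}$ is compact. Hence multiplication by an element of $\Lambda^{k-2}_1$ is a compact map $\Lambda^k_\delta\to\Lambda^{k-2}_\delta$.

Let $\mathcal A^s$ be the space of smooth functions $f$ on $M$ such that $X_1\cdots X_lf=O(\rho^s)$ for all $l\ge0$ and all smooth vector fields $X_i$ on $\bar M$ tangent to $\partial M$. A function is *polyhomogeneous*, written $f\in\mathcal P$, if for every $s$ it agrees modulo $\mathcal A^s$ with a finite sum of terms $c(x)\rho^z(\log\rho)^j$, cut off to the collar. Here $c$ is smooth, $z\in\mathbb C$, and $j\ge0$ is an integer. (Nothing below changes if only real $z$ are allowed.)

Put $\mathcal P^m=\mathcal P\cap C^m(\bar M)$, which is $C^m_{\rm phg}(\bar M)$ in [1]. For tensors these conditions refer to the frame $\partial_i$ unless stated otherwise.

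### Data

For $m=1,2$, let $\mathscr M^{k;m}$ be the set of metrics $\lambda$ on $M$ such that $\bar\lambda=\rho^2\lambda$ lies in $\mathscr C^{k;m}$, is positive definite on $\bar M$, and has $|d\rho|_{\bar\lambda}=1$ on $\partial M$. Unmarked operators refer to $\lambda$ and barred ones to $\bar\lambda$. The divergence of a symmetric 2-tensor is regarded as a vector field. The conformal Killing operator and the vector Laplacian are
$$\mathcal DW=\tfrac12\mathcal L_W\lambda-\tfrac13(\operatorname{div}W)\lambda,\qquad LW=-\operatorname{div}\mathcal DW .$$

Put $N=|d\rho|^2_{\bar\lambda}$, $H=\bar\nabla^2\rho$ and $Q=N\bar\lambda-d\rho\otimes d\rho$. Contracting with $\bar\lambda$, define
$$\mathcal H=QHQ-\tfrac12\langle Q,H\rangle Q .$$
This is the tensor $\mathcal H_{\bar\lambda}(\rho)$ of [1], as we check in Section 5.

Let $k\ge2$. *Matter fields* $\Psi=(E,B,J,\xi)$ consist of vector fields $E,B\in\Lambda^{k-2}_1$ and $J\in\Lambda^{k-2}_2$, and a function $0\le\xi\in\Lambda^{k-2}_2$. Consider triples $S=(\lambda,\sigma,\Psi)$ in which $\lambda\in\mathscr M^{k;2}$, the covariant 2-tensor $\sigma$ is symmetric and trace-free, $\rho\sigma\in\mathscr C^{k-1;1}$, and
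$$\operatorname{div}E=\operatorname{div}B=0,\qquad \operatorname{div}\sigma=J+E\times B. \tag{1}$$
For $k=2$ the first two equations are meant distributionally.

- The *seed data* $\mathscr S^k$ are the triples with $\rho\sigma=\mathcal H$ on $\partial M$.
- The *initial data* $\mathscr D^k$ are the triples that satisfy the shear-free condition $\rho\sigma=H-\frac13(\bar\Delta\rho)\bar\lambda$ on $\partial M$ and the Hamiltonian constraint
$$R_\lambda+6=|\sigma|^2+|E|^2+|B|^2+2\xi. \tag{2}$$
With $g=\lambda$ and $K=\sigma-g$, equations (1) and (2) are the constraint equations for mean curvature $-3$.

The *free data* $\mathscr F^k$ consist of a metric $\lambda\in\mathscr M^{k;2}$, a symmetric trace-free covariant 2-tensor $\nu\in\Lambda^{k-1}_2$, and arbitrary matter fields $(E_0,B_0,J,\xi)$.

These sets carry the topologies of the norms just listed. The smooth classes $\mathscr S^\infty,\mathscr D^\infty,\mathscr F^\infty$ are the intersections over $k$. The polyhomogeneous classes $\mathscr S_{\rm phg},\mathscr D_{\rm phg},\mathscr F_{\rm phg}$ are defined by requiring $\bar\lambda\in\mathcal P^2$, $\rho\sigma\in\mathcal P^1$ (for free data, $\nu\in\mathcal P^0$), and matter fields with $\rho^{-3}E,\rho^{-3}B,\rho^{-5}J,\rho^{-4}\xi\in\mathcal P^0$.

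For a positive function $\theta$ put
$$\theta\cdot S=\big(\theta^4\lambda,\ \theta^{-2}\sigma,\ (\theta^{-6}E,\theta^{-6}B,\theta^{-10}J,\theta^{-8}\xi)\big).$$
Two seeds are equivalent, $S\sim S'$, if $S'=\theta\cdot S$ for a positive $\theta\in1+\Lambda^k_1$. In the smooth class we require $\theta\in1+\Lambda_1^\infty$, and in the polyhomogeneous class also $\theta\in\mathcal P^2$.

**Theorem A (parametrization).** *Let $k\ge2$. Then $\mathscr D^k\subset\mathscr S^k$. For each $S\in\mathscr S^k$ there is a unique positive $\phi\in1+\Lambda^k_1$ such that $\Pi(S):=\phi\cdot S$ satisfies (2). The map $\Pi:\mathscr S^k\to\mathscr D^k$ is continuous, is the identity on $\mathscr D^k$, and induces a homeomorphism $\mathscr S^k/{\sim}\to\mathscr D^k$. Its restrictions induce bijections $\mathscr S^\infty/{\sim}\to\mathscr D^\infty$ and $\mathscr S_{\rm phg}/{\sim}\to\mathscr D_{\rm phg}$.*

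**Theorem B (existence).** *Let $k\ge3$. For each element of $\mathscr F^k$ there are unique functions $u_E,u_B\in\Lambda^{k-1}_1$ and a unique vector field $W\in\Lambda^k_2$ such that*
$$E=E_0-\nabla u_E,\qquad B=B_0-\nabla u_B,\qquad \sigma=\rho^{-1}\mathcal H+\nu+\mathcal DW$$
*satisfy (1). This defines a continuous surjection $\Xi:\mathscr F^k\to\mathscr S^k$, with continuous right inverse $\iota(\lambda,\sigma,\Psi)=(\lambda,\sigma-\rho^{-1}\mathcal H,\Psi)$. Both $\Xi$ and $\iota$ preserve the smooth and polyhomogeneous classes.*

### Conformal formulas

The divergences in (1) transform by
$$\operatorname{div}_{\theta^4\lambda}(\theta^{-6}E)=\theta^{-6}\operatorname{div}E,\qquad \operatorname{div}_{\theta^4\lambda}(\theta^{-2}\sigma)=\theta^{-10}\operatorname{div}\sigma .$$
So (1) is invariant under $S\mapsto\theta\cdot S$. As a special case,
$$\operatorname{div}E=\rho^3\,\overline{\operatorname{div}}(\rho^{-3}E),\qquad \operatorname{div}\sigma=\rho^5\,\overline{\operatorname{div}}(\rho^{-1}\sigma). \tag{3}$$
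We also have the standard formulas
$$\Delta\rho^\delta=\big(\delta(\delta-2)N+\delta\rho\bar\Delta\rho\big)\rho^\delta, \tag{4}$$
$$Z:=\operatorname{Ric}_\lambda+2=2(1-N)+\rho(H+\bar\Delta\rho)+\rho^2\operatorname{Ric}_{\bar\lambda}. \tag{5}$$
Equation (5) is an identity of endomorphisms, with indices on the right raised by $\bar\lambda$. By (E1) and (E2), both $Z$ and $q:=\operatorname{tr}Z=R_\lambda+6$ lie in $\Lambda^{k-2}_1$ and depend continuously on $\lambda\in\mathscr M^{k;1}$.

## 3. The linear equations

**Lemma 1.** *Let $k\ge2$ and $\lambda\in\mathscr M^{k;1}$. Let $c\geq0$ be a constant and $V\in c+\Lambda^{k-2}_1$ a nonnegative function. If $\delta>0$ and $\delta(\delta-2)<c$, then*
$$-\Delta+V:\Lambda^k_\delta\to\Lambda^{k-2}_\delta$$
*is an isomorphism, both on functions and on vector fields.*

*Proof.* If $u$ is in the kernel, then $|u|^2$ is subharmonic and tends to zero at $\partial M$. Hence $u=0$.

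By (E3) and the Fredholm alternative, it suffices to prove surjectivity for one choice of $V$. Take $V=c+t\rho$ with $t>0$ so large that (4) gives
$$(-\Delta+V)\rho^\delta\ge\epsilon\rho^\delta\quad\text{on }M,\qquad \epsilon=c-\delta(\delta-2)>0.$$

Let $f\in\Lambda^{k-2}_\delta$, scaled so that $|f|\le\epsilon\rho^\delta$. For small $r$, solve $(-\Delta+V)u_r=f$ on $\{\rho\ge r\}$ with zero boundary values. Where $u_r\ne0$, Kato's inequality $|u_r|\Delta|u_r|\ge\langle u_r,\Delta u_r\rangle$ gives
$$(-\Delta+V)(|u_r|-\rho^\delta)\le0.$$
So $|u_r|-\rho^\delta$ has no positive maximum, and $|u_r|\le\rho^\delta$.

By interior estimates, a subsequence converges as $r\to0$ to a solution $u$ with $|u|\le\rho^\delta$. On rescaled Whitney balls the operator is uniformly elliptic, with uniformly bounded $C^{k-2,\alpha}$ coefficients. Schauder estimates therefore give $u\in\Lambda^k_\delta$. ∎

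We will often use the following *improvement of weight*. Suppose an operator $P$ is an isomorphism at two weights $\delta'<\delta$. If $u$ has weight $\delta'$ and $Pu$ has weight $\delta$, then $u$ has weight $\delta$. Indeed, there is a solution of weight $\delta$, and it equals $u$ by uniqueness at weight $\delta'$.

**Proposition 2.** *Let $k\ge3$, $\lambda\in\mathscr M^{k;1}$ and $\delta\in\{1,2\}$. Then $L:\Lambda^k_\delta\to\Lambda^{k-2}_\delta$ is an isomorphism.*

*Proof.* Commuting derivatives gives
$$2LW=-\Delta W-\tfrac13\nabla\operatorname{div}W-\operatorname{Ric}W,\qquad \operatorname{div}\Delta W=\Delta\operatorname{div}W+\operatorname{div}(\operatorname{Ric}W). \tag{6}$$
Define $T=(T_1,T_2):\Lambda^k_\delta\times\Lambda^{k-1}_\delta\to\Lambda^{k-2}_\delta\times\Lambda^{k-3}_\delta$, acting on a vector field $W$ and a function $u$, by
$$\begin{aligned}T_1(W,u)&=(-\Delta+2)W-\tfrac13\nabla u-ZW,\\ T_2(W,u)&=\tfrac43(-\Delta+3)u-2\operatorname{div}(ZW).\end{aligned}$$
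Since $\operatorname{Ric}=Z-2$, formulas (6) give $T_1(W,\operatorname{div}W)=2LW$ and
$$\operatorname{div}T_1=(-\Delta+4)\operatorname{div}W-\tfrac13\Delta u-2\operatorname{div}(ZW).$$
Therefore
$$\operatorname{div}T_1-T_2=(-\Delta+4)(\operatorname{div}W-u). \tag{7}$$
As $-\Delta+4$ is injective, we conclude that
$$T(W,u)=(2Y,2\operatorname{div}Y)\iff u=\operatorname{div}W\ \text{ and }\ LW=Y.$$
So it suffices to invert $T$.

Without the terms containing $Z$, the system is triangular, and it is invertible by Lemma 1. The terms containing $Z$ are compact by (E3). It remains to show that $T$ is injective.

Suppose $T(W,u)=0$, so that $u=\operatorname{div}W$ and $LW=0$. The terms containing $Z$ have weight at least 2. Improvement of weight for the triangular system gives $W\in\Lambda^k_2$. Integrate $\langle W,LW\rangle=0$ by parts over $\{\rho\ge r\}$. The boundary has area $O(r^{-2})$ and the boundary integrand is $O(r^4)$. Letting $r\to0$ gives $\mathcal DW=0$.

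Thus $\mathcal L_W\bar\lambda=2f\bar\lambda$ for some function $f$. Let $\mathrm{Rm}$ and $\mathrm{Sch}$ be the curvature and Schouten tensors of $\bar\lambda$, and let $*$ denote linear combinations of contractions. The infinitesimal conformal transformation laws of the connection and of $\mathrm{Sch}$ read
$$\bar\nabla^2W=\mathrm{Rm}*W+\bar\lambda*df,\qquad \bar\nabla^2f=-\mathcal L_W\mathrm{Sch}.$$
Hence $\bar\nabla^3W=\mathrm{Rm}*\bar\nabla W+\bar\nabla\mathrm{Rm}*W$. Since $\bar\lambda\in\mathscr C^{3;1}$, this gives, in $\bar\lambda$-norms,
$$|\bar\nabla^3W|\le C\big(\rho^{-1}|\bar\nabla W|+\rho^{-2}|W|\big).$$
In the same norms, $|\bar\nabla^jW|=O(\rho^{3-j})$ for $j\le2$.

Join $\partial M$ to an arbitrary point of $M$ by a smooth curve $\gamma(t)$, $0\le t\le1$, with $\rho(\gamma(t))$ comparable to $t$. Let $\mu(t)$ be the supremum of $|\bar\nabla^2W|$ on $\gamma((0,t])$. Integrating from the boundary gives, in turn,
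$$|\bar\nabla W|(\gamma(t))\le Ct\mu(t),\qquad |W|(\gamma(t))\le Ct^2\mu(t),\qquad \mu(t)\le C\int_0^t\mu .$$
By Gronwall's inequality $\mu=0$. Hence $W=0$ and $u=0$. ∎

The coefficients of $\Delta$ and $L$ are polynomials in $\lambda$, $\lambda^{-1}$ and at most two derivatives of $\lambda$. So these operators depend continuously on $\lambda$ in operator norm. Consequently, so do the inverses obtained above.

## 4. The Lichnerowicz equation

**Proposition 3.** *Let $k\ge2$, $m\in\{1,2\}$, $\lambda\in\mathscr M^{k;m}$, and let $a,b\in\Lambda^{k-2}_m$ be nonnegative. The equation*
$$8\Delta\phi=F(\phi):=q\phi+6(\phi^5-\phi)-a\phi^{-7}-b\phi^{-3} \tag{8}$$
*has a unique positive solution $\phi\in1+\Lambda^k_1$. It lies in $\mathscr C^{k;m}$ and depends continuously on $(\lambda,a,b)$ in that norm.*

*Proof.* **Existence.** Lemma 1 gives $w\in\Lambda^k_1$ with $-\Delta w=\rho$. By the maximum principle, $w\ge0$. Choose $C$ with $|q|+a+b\le C\rho$. Then
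$$F(s)\le C\rho s\quad(0<s\le1),\qquad F(s)\ge6(s^5-s)-C\rho s\ge-C'\rho\quad(s\ge1).$$
The last inequality holds because the middle expression is positive once $s$ exceeds a fixed constant.

Put $\phi_-=e^{-tw}$ and $\phi_+=1+tw$, where $8t\ge\max(C,C')$. Then $\phi_-\le1\le\phi_+$, and
$$8\Delta\phi_-\ge8t\rho\,\phi_-\ge F(\phi_-),\qquad 8\Delta\phi_+=-8t\rho\le F(\phi_+).$$
The sub- and supersolution theorem gives a solution $\phi_r$ of (8) on $\{\rho\ge r\}$ with boundary value 1 and $\phi_-\le\phi_r\le\phi_+$.

Uniformly in $r$, the functions $\phi_r$ are bounded away from zero, and $\phi_r-1$ and $\Delta\phi_r$ are $O(\rho)$. Apply interior $C^{1,\alpha}$ estimates and then Schauder estimates on Whitney balls. A subsequence converges to a positive solution $\phi\in1+\Lambda^k_1$.

**Uniqueness.** Put $g=\phi^4\lambda\in\mathscr M^{k;1}$, $\hat a=\phi^{-12}a$ and $\hat b=\phi^{-8}b$. Equation (8) says $R_g+6=\hat a+\hat b$. By conformal covariance of $-8\Delta+R$, every positive $\psi$ satisfies
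$$\phi^{-5}\big[F(\phi\psi)-8\Delta(\phi\psi)\big]=-8\Delta_g\psi+6(\psi^5-\psi)+\hat a(\psi-\psi^{-7})+\hat b(\psi-\psi^{-3}). \tag{9}$$
The sum of the last three terms has the sign of $\psi-1$. So if $\phi\psi$ is another solution, $\psi$ has no maximum above 1 and no minimum below 1. As $\psi=1$ on $\partial M$, we get $\psi\equiv1$.

**Continuity for $m=1$.** The expression $F(\phi)-8\Delta\phi\in\Lambda^{k-2}_1$ and its derivative in $\phi\in1+\Lambda^k_1$ are jointly continuous in $(\lambda,a,b,\phi)$. The linearization of (9) at $\psi=1$ is
$$8\big(-\Delta_g+3+\hat a+\tfrac12\hat b\big),$$
which is an isomorphism $\Lambda^k_1\to\Lambda^{k-2}_1$ by Lemma 1. The implicit function theorem and uniqueness show that $\phi-1\in\Lambda^k_1$ depends continuously on $(\lambda,a,b)$. By (E2), this completes the case $m=1$.

**The case $m=2$.** Write $\equiv$ for equality modulo $\Lambda^{k-2}_2$. Extend $\partial_\rho$ to a smooth vector field on $\bar M$.

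The function $N-1-\rho\partial_\rho N$ vanishes on $\partial M$. Its coordinate derivatives in the collar are $-\rho\partial_\rho^2N$ and $\partial_xN-\rho\partial_x\partial_\rho N$. These lie in $\Lambda^{k-2}_1$, by (E2) applied to $\partial_xN$. Hence $N-1\equiv\rho\partial_\rho N$, and the trace of (5) gives
$$q\equiv\rho q_1,\qquad q_1:=4\bar\Delta\rho-6\partial_\rho N\in\mathscr C^{k-1;1}. \tag{10}$$

We need a function $\beta\in\mathscr C^{k;1}$ with the same boundary values as $q_1$. Take a uniformly locally finite cover of $M$ by Whitney balls with centres $p_i$, and a subordinate partition of unity $\chi_i$ bounded in $\Lambda^k_0$. Set
$$\beta=\sum_iq_1(p_i)\chi_i .$$
On the Whitney ball centred at $p$ we have $\beta-q_1(p)=\sum_i(q_1(p_i)-q_1(p))\chi_i$. This sum has boundedly many terms, and its coefficients are $O(\rho(p))$ because $q_1$ is Lipschitz. So $\beta\in\mathscr C^{k;1}$, $\beta=q_1$ on $\partial M$, and the linear map $q_1\mapsto\beta$ is bounded.

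By (10) and (E2), $q\equiv\rho\beta$. By (4), and since $d\beta\in\Lambda^{k-1}_1$, we have $(-\Delta+3)(\rho\beta)\equiv4\rho\beta$. Finally $F(\phi)\equiv q+24(\phi-1)$, so $(-\Delta+3)(\phi-1)\equiv-q/8$. Therefore
$$v:=\phi-1+\tfrac1{32}\rho\beta\in\Lambda_1^k\quad\text{satisfies}\quad(-\Delta+3)v\in\Lambda^{k-2}_2. \tag{11}$$
Improvement of weight gives $v\in\Lambda^k_2$, and (E1) gives $\phi\in\mathscr C^{k;2}$.

Each remainder suppressed by $\equiv$ depends continuously in $\Lambda^{k-2}_2$ on $(\lambda,a,b)$ and on $\phi-1\in\Lambda^k_1$. Since $(-\Delta+3)^{-1}$ depends continuously on $\lambda$, both $v\in\Lambda_2^k$ and $\phi\in\mathscr C^{k;2}$ depend continuously on $(\lambda,a,b)$. ∎

## 5. The Hölder and smooth classes

Where $d\rho\ne0$, let $n=N^{-1/2}d\rho$. Let $H^\top$ be the part of $H$ tangent to the level sets of $\rho$, and let $\tau$ be its $\bar\lambda$-trace. Then
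$$\mathcal H=N^2\big(H^\top-\tfrac12\tau(\bar\lambda-n\otimes n)\big). \tag{12}$$
At critical points of $\rho$ we have $\mathcal H=0$.

The definition in [1] is
$$N^3\bar{\mathcal D}(N^{-1}\bar\nabla\rho)+\tfrac12N^{1/2}\,\overline{\operatorname{div}}(N^{1/2}\bar\nabla\rho)\,\big(d\rho\otimes d\rho-\tfrac13N\bar\lambda\big).$$
Put $\eta=H(n,n)$ and use $dN=2H(\bar\nabla\rho,\cdot)$. The two terms become
$$N^2\big(H^\top-\eta\,n\otimes n-\tfrac13(\tau-\eta)\bar\lambda\big)\quad\text{and}\quad N^2\big(\tfrac12\tau+\eta\big)\big(n\otimes n-\tfrac13\bar\lambda\big).$$
Their sum is (12), so the definitions agree.

**Lemma 4.** *Let $k\geq2$ and $\lambda\in\mathscr M^{k;2}$.*

1. *Replacing $\lambda$ by $\theta^4\lambda$ multiplies $\mathcal H$ by $\theta^{-8}$.*
2. *We have $\mathcal H\in\mathscr C^{k-1;1}$ and $\operatorname{div}(\rho^{-1}\mathcal H)=\rho^3\,\overline{\operatorname{div}}\,\mathcal H\in\Lambda^{k-2}_2$. Both depend continuously on $\lambda$.*
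3. *If $q=O(\rho^2)$, then $\mathcal H=H-\frac13(\bar\Delta\rho)\bar\lambda$ on $\partial M$.*

*Proof.* A conformal change alters $H^\top$ only by a multiple of the tangential metric, and multiplies $N^2$ by $\theta^{-8}$. This proves part 1.

The tensor $\mathcal H$ is a polynomial in $\bar\lambda$, $\bar\lambda^{-1}$ and $\partial\bar\lambda$ with smooth coefficients, and $\mathcal H(\bar\nabla\rho,\cdot)=0$. Together with (3), this proves part 2.

If $q=O(\rho^2)$, then (10) gives $\partial_\rho N=\frac23\bar\Delta\rho$ on $\partial M$. Since $N=1$ there,
$$H(\bar\nabla\rho,\cdot)=\tfrac12dN=\tfrac13(\bar\Delta\rho)\,d\rho\quad\text{on }\partial M.$$
So the trace-free part of $H$ is tangential on $\partial M$, and therefore equals (12). ∎

**Proof of Theorem A, except for polyhomogeneity.** Equation (2) implies $q=O(\rho^2)$. By Lemma 4(3), $\mathscr D^k$ is exactly the set of seeds that satisfy (2).

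For a seed $S$, the triple $\phi\cdot S$ satisfies (2) if and only if $\phi$ solves (8) with
$$a=|\sigma|^2,\qquad b=|E|^2+|B|^2+2\xi.$$
These functions lie in $\Lambda^{k-2}_2$ and depend continuously on $S$. Proposition 3 gives a unique $\phi$, which lies in $\mathscr C^{k;2}$ and depends continuously on $S$. By Lemma 4(1) and the invariance of (1), $\phi\cdot S$ is again a seed. Thus $\Pi$ maps continuously into $\mathscr D^k$. By uniqueness it is the identity on $\mathscr D^k$.

Let $S,S'$ be seeds with conformal factors $\phi,\phi'$. If $S'=\theta\cdot S$, then uniqueness gives $\phi=\phi'\theta$, so $\Pi(S)=\Pi(S')$. Conversely, if $\Pi(S)=\Pi(S')$, then $S'=(\phi/\phi')\cdot S$. So $\Pi$ induces a continuous bijection $\mathscr S^k/{\sim}\to\mathscr D^k$. Its inverse is the continuous composition $\mathscr D^k\hookrightarrow\mathscr S^k\to\mathscr S^k/{\sim}$.

By uniqueness, $\phi$ does not depend on $k$. This gives the smooth case. ∎

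**Proof of Theorem B, except for polyhomogeneity.** Equations (1) amount to
$$\Delta u_E=\operatorname{div}E_0,\qquad \Delta u_B=\operatorname{div}B_0,\qquad LW=Y:=\operatorname{div}(\rho^{-1}\mathcal H+\nu)-J-E\times B .$$
Lemma 1 solves the first two uniquely in $\Lambda^{k-1}_1$. Then $Y\in\Lambda^{k-2}_2$ by Lemma 4(2), and Proposition 2 gives a unique $W\in\Lambda^k_2$. All three solutions depend continuously on the free data.

By (E2), a covariant 2-tensor $\kappa$ lies in $\Lambda^{k-1}_2$ if and only if $\rho\kappa$ lies in $\mathscr C^{k-1;1}$ and vanishes on $\partial M$, and the two norms are equivalent. Taking $\kappa=\nu+\mathcal DW$ shows that $\Xi$ maps continuously into $\mathscr S^k$. Taking $\kappa=\sigma-\rho^{-1}\mathcal H$ shows that $\iota$ maps continuously into $\mathscr F^k$.

For the free data $\iota(S)$, the three right-hand sides vanish. So $\Xi(\iota(S))=S$. The smooth case again follows from uniqueness. ∎

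**Remark.** The weak existence theorem [1, Theorem 9.1] follows in the same way. There $k\geq3$, $\lambda\in\mathscr M^{k;1}$, and $\nu$ and the matter fields have only weight 1. Then $\rho^{-1}\mathcal H\in\Lambda^{k-1}_1$ and $Y\in\Lambda^{k-2}_1$. Apply Proposition 2 with $\delta=1$ and Proposition 3 with $m=1$.

## 6. The polyhomogeneous class

Put $\mathcal A^{s+}=\bigcup_{t>s}\mathcal A^t$. A nonzero finite sum of terms $c\rho^z(\log\rho)^j$ with $\operatorname{Re}z\le m$ is never $o(\rho^m)$. So Taylor's theorem gives
$$\mathcal P^m=\mathcal P\cap\big(C^\infty(\bar M)+\mathcal A^{m+}\big).$$
It follows that $\mathcal P^m$ is an algebra, is stable under composition with smooth functions, and lies in $\mathscr C^{k;m}$ for all $k\geq m$. Moreover $\partial\mathcal P^{m+1}\subset\mathcal P^m$ and $\rho\,\partial\mathcal P^0\subset\mathcal P\cap\mathcal A^{0+}$. The elements of $\mathcal P^m$ that are $O(\rho^m)$ form the space $\rho^m\mathcal P^0$.

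In the next lemma and its proof, vector fields are represented by their components in the frame $\rho\partial_i$.

**Lemma 5.** *Let $\lambda\in\mathscr M^{2;2}$ with $\bar\lambda\in\mathcal P^2$. Suppose $v\in\Lambda^\infty_\delta$ solves $Pv=G$ in one of the following cases.*

- *(a) $P=-\Delta$ on functions, $\delta=\frac32$, and $G\in\mathcal P\cap\mathcal A^{2+}$.*
- *(b) $P=L$, $\delta=2$, and $G\in\rho^2\mathcal P^0$.*
- *(c) $P=-\Delta+3$ on functions, $\delta=2$, and $G=G(v)$ is a finite sum $\sum c_if_i(\cdot,v)$ with $c_i\in\mathcal P^0$ and $f_i\in C^\infty(\bar M\times\mathbb R)$. Moreover $G(0)\in\rho^2\mathcal P^0$ and $G'(0)\in\rho\mathcal P^0$, where $G'=\partial G/\partial v$.*

*Then $v\in\rho^2\mathcal P^0$.*

*Proof.* **Step 1: $v\in\mathcal A^\delta$.** Let $X_i$ be smooth vector fields on $\bar M$ tangent to $\partial M$, acting by Lie derivatives. We show by induction on $l$ that $v_l=X_1\cdots X_lv$ lies in $\Lambda^\infty_\delta$. The inductive hypothesis and (E1) give $v_l\in\Lambda^\infty_{\delta-1}$.

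Each $[X_i,\rho\partial_j]$ is a smooth combination of the fields $\rho\partial$. So iterated commutators of $P$ with the $X_i$ are polynomials in $\rho\partial$ with coefficients in $\mathcal A^0$, and they preserve $\Lambda^\infty_\delta$. Hence $Pv_l=X_1\cdots X_lG$ modulo $\Lambda^\infty_\delta$.

Also $X_1\cdots X_lG\in\Lambda^\infty_\delta$. This is clear in cases (a) and (b). In case (c), the only term not controlled by $G(0)\in\mathcal A^2$ and the inductive hypothesis is $G'(v)v_l$. Both of its factors lie in $\Lambda^\infty_1$.

In all three cases $P$ is an isomorphism at the weights $\delta-1$ and $\delta$. Improvement of weight completes the induction.

**Step 2: an ordinary differential equation.** By (3),
$$\Delta v=\rho^3\,\overline{\operatorname{div}}(\rho^{-1}\bar\nabla v),\qquad LW=-\rho^5\,\overline{\operatorname{div}}(\rho^{-3}\bar{\mathcal D}W).$$
In a boundary chart, discard the derivatives of $\bar\lambda$ and the $x$-derivatives of the unknown, and replace $\bar\lambda$ by its boundary value. The error has the form $\rho P'v$, where $P'$ is a polynomial in $\rho\partial_\rho$ and $\partial_x$ with coefficients in $\mathcal P^0$.

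What remains of $\Delta v$ is $\rho^3\partial_\rho(\rho^{-1}\partial_\rho v)$. For $W=v^i\rho\partial_i$, what remains of the components of $LW$ is
$$-A\rho^4\partial_\rho\big(\rho^{-3}\partial_\rho(\rho v)\big),\qquad A=\big(\tfrac12\mathrm{Id}+\tfrac16\bar\nabla\rho\otimes d\rho\big)\big|_{\partial M}.$$
The matrix $A(x)$ is smooth and invertible. Setting $A=1$ in the scalar cases, we obtain
$$A(\rho\partial_\rho-z_-)(\rho\partial_\rho-z_+)v=\rho P'v-G. \tag{13}$$
Here $(z_-,z_+)=(0,2)$ in case (a), and $(z_-,z_+)=(-1,3)$ in cases (b) and (c).

For real $z\ne s$, the operator $\rho\partial_\rho-z$ has the following right inverse on $\mathcal A^s$:
$$f\longmapsto\rho^z\int_{\rho_*}^\rho t^{-z-1}f(x,t)\,dt .$$
Here $\rho_*=0$ if $s>z$, and $\rho_*$ is the width of the collar if $s<z$. The kernel of $\rho\partial_\rho-z$ consists of the functions $c(x)\rho^z$. Each term $c(x)\rho^{z'}(\log\rho)^j$ has a preimage that is a finite sum of such terms.

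Consequently, if the right side of (13) lies in $\mathcal P+\mathcal A^s$ and $s\ne z_\pm$, then so does $v$.

**Step 3: $v\in\mathcal P$.** Suppose $v=p+r$ with $p\in\mathcal P$, $r\in\mathcal A^s$ and $s\ge\delta$. By Step 1 this holds for $s=\delta$, and in general it forces $p\in\mathcal A^\delta$.

We have $\rho P'v\in\mathcal P+\mathcal A^{s+1}$. The same holds for $G$, and only case (c) needs an argument. By Taylor's formula, $G(v)$ agrees modulo $\mathcal A^{s+1}$ with a polynomial in $v$ whose coefficients lie in $\mathcal P^0$. Its linear coefficient lies in $\mathcal A^1$, and $v,p\in\mathcal A^2$. So replacing $v$ by $p$ changes this polynomial by an element of $\mathcal A^{s+1}$.

Step 2 now gives $v\in\mathcal P+\mathcal A^t$ for every $t<s+1$. Iterating, we find $v\in\mathcal P$.

**Step 4: the leading term.** By Step 1, $\rho P'v\in\mathcal A^{2+}$. In case (a), the right side of (13) lies in $\mathcal A^{2+}$, and $z_+=2$. In cases (b) and (c), it equals $c(x)\rho^2$ modulo $\mathcal A^{2+}$, and $z_-<2<z_+$. In each case, integration as in Step 2 gives
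$$v=c_-(x)\rho^{z_-}+c_2(x)\rho^2\quad\text{modulo }\mathcal A^{2+}$$
with smooth coefficients. Since $v\to0$ at $\partial M$ and $z_-\le0$, we have $c_-=0$. Hence $v\in\rho^2\mathcal P^0$. ∎

**End of the proof of Theorem A.** Let $S\in\mathscr S_{\rm phg}$. Then $q_1\in\mathcal P^1$ has smooth boundary values. The derivation of (11) used only that $\beta\in\mathscr C^{k;1}$ agrees with $q_1$ on $\partial M$. So we may take $\beta\in C^\infty(\bar M)$, supported close enough to $\partial M$ that $\phi_0=1-\rho\beta/32$ is positive. Then $v=\phi-\phi_0\in\Lambda^\infty_2$ solves
$$(-\Delta+3)v=G(v):=\Delta\phi_0+3v-\tfrac18F(\phi_0+v).$$
Since $\phi$ and $\phi_0$ are bounded away from zero, we may cut off the negative powers in $F$ near zero.

The functions $q,a,b,\Delta\phi_0$ lie in $\mathcal P^2$ and vanish on $\partial M$. So $G(0)$ and $G'(0)$ lie in $\mathcal P^2$, and $G'(0)$ vanishes on $\partial M$. Also $G(0)=O(\rho^2)$, because $v$ and $G(v)$ are $O(\rho^2)$.

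Lemma 5(c) gives $\phi\in\mathcal P^2$, so $\Pi(S)\in\mathscr D_{\rm phg}$. The quotient $\phi/\phi'$ of two such conformal factors also lies in $\mathcal P^2$. The argument of Section 5 therefore gives the bijection $\mathscr S_{\rm phg}/{\sim}\to\mathscr D_{\rm phg}$. ∎

**End of the proof of Theorem B.** Take free data in $\mathscr F_{\rm phg}$, and return to components in the frame $\partial_i$.

By (3), $\operatorname{div}E_0\in\mathcal P\cap\mathcal A^{2+}$. Improvement of weight gives $u_E\in\Lambda^\infty_{3/2}$, and Lemma 5(a) gives $u_E\in\rho^2\mathcal P^0$. Hence $E=E_0-\rho^2\bar\nabla u_E\in\rho^3\mathcal P^0$. The same holds for $B$.

Since $\mathcal H\in\mathcal P^1$ and $\nu\in\mathcal P^0$, Lemma 4(2) and (3) give $Y\in\rho^3\mathcal P^0$. Lemma 5(b) then gives $W\in\rho^3\mathcal P^0$. Thus $\mathcal DW=\rho^{-2}\bar{\mathcal D}W\in\mathcal P^0$, and
$$\rho\sigma=\mathcal H+\rho(\nu+\mathcal DW)\in\mathcal P^1.$$
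So $\Xi$ maps $\mathscr F_{\rm phg}$ into $\mathscr S_{\rm phg}$.

Conversely, for $S\in\mathscr S_{\rm phg}$ the tensor $\rho\sigma-\mathcal H\in\mathcal P^1$ vanishes on $\partial M$. It therefore lies in $\rho\mathcal P^0$, and $\iota(S)\in\mathscr F_{\rm phg}$. ∎
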